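\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Dir}{\overline{\eth}}
\newcommand{\dom}{\mathcal{D}}

\title{\bf Mapping cones, the $L^2$-$\overline{\partial}$-complex and a short proof of the resolution formula for canonical $K$-homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a compact irreducible Hermitian complex space $X$ of dimension $m$ with isolated singularities, a Hermitian holomorphic vector bundle $F\to X$ and a resolution $\pi:M\to X$. A theorem of Bei says that the analytic $K$-homology class of the maximal $L^2$-$\db$-complex of $F$-valued $(m,\bullet)$-forms is the push-forward of the corresponding class on $M$. We give a short proof. We multiply the pull-back of forms by a parameter $t$ and take its mapping cone. The rolled-up operator of the cone is invertible, and its sign commutes with $C(X)$ in the limit $t\to\infty$, so its class vanishes. The proof uses neither degenerating metrics nor excision, and the facts it needs about the $L^2$ theory of $X$ are proved along the way.
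\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a compact irreducible Hermitian complex space $(X,\gamma)$ of complex dimension $m$ whose singular set is finite, and a resolution $\pi:M\to X$. The operator $\db+\db^t$ on $\reg(X)$ may have several self-adjoint extensions, and one wants to compare their $K$-homology classes with the Dolbeault classes of $M$. For the minimal complex of $(0,\bullet)$-forms this was done by Bei and Piazza \cite[Th. 4.1]{BP} and by Lott \cite[Prop. 5.1]{Lott}, with a method of Haskell \cite{Haskell}. Bei \cite[Th. 3.1]{Bei} then treated the maximal complex of $(m,\bullet)$-forms with values in a Hermitian holomorphic vector bundle $(F,\tau)$. Writing $\Dir_{F,m,\mathrm{abs}}$ for its rolled-up operator, and $\Dir_{E,m}$ for the corresponding operator on $M$ with values in $E:=\pi^*F$, he proved that
\begin{equation}
\label{main}
\pi_*[\Dir_{E,m}]=[\Dir_{F,m,\mathrm{abs}}]\quad\text{in } KK_0(C(X),\mathbb{C}).
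\end{equation}
The purpose of this note is to give a simpler proof of \eqref{main} under the same hypotheses, see Th. \ref{mainth}.

We know of two earlier routes to \eqref{main}. The proof in \cite{Bei} lets a metric of $M$ degenerate to $\pi^*\gamma$, one form degree at a time, and follows Green operators and harmonic projections through a varying family of Hilbert spaces. The shorter route, pointed out in the introduction of \cite{Bei}, is Haskell's. It combines the following results:
\begin{enumerate}
\item[(i)] the exact sequence of the pair $(X,\sing(X))$ in analytic $K$-homology, with excision;
\item[(ii)] the locality of the class of an elliptic operator and its independence of the metric, which show that the two sides of \eqref{main} agree over $\reg(X)$;
\item[(iii)] homotopy invariance and the connectedness of $X$, which reduce the difference to an index;
\item[(iv)] the computation of the $L^2$-$\db$-cohomology of $X$ by Pardon--Stern \cite{PS} and Ruppenthal \cite{Rup}, extended to vector bundles, which shows that this index is zero;
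\item[(v)] the compactness theorem of {\O}vrelid--Ruppenthal \cite{OR}, extended to vector bundles, which is needed to define the right-hand side of \eqref{main}.
\end{enumerate}
Our proof does without (i)--(iii), and it obtains what is needed of (iv) and (v) in a paragraph each. The two substantial theorems it quotes are classical statements about manifolds: the H\"ormander--Demailly $L^2$ estimate and the Grauert--Riemenschneider vanishing theorem. The proof of (iv) in \cite{Rup} already rests on this vanishing theorem and on $L^2$ estimates. From $K$-homology we use only the definition and its first consequences. No result of \cite{Bei} is used.

The idea is to keep all the metrics fixed. On $(m,\bullet)$-forms, $\pi^*$ is a bounded and $C(X)$-linear map of $L^2$-complexes. The rolled-up operator $D_t$ of the mapping cone of $t\pi^*$ therefore represents the difference of the two sides of \eqref{main}, and its commutator with a function does not depend on $t$. The cone is exact, so $D_t$ is invertible. Away from $\sing(X)$ the map $t\pi^*$ has an inverse of size $1/t$, and it follows that
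$$\|[\sgn(D_t),f]\|=O(1/t)$$
for a dense set of functions $f\in C(X)$. This forces the class of $D_t$ to be zero.

The ingredients have the following precedents. Hilsum and Skandalis \cite{HS} used a perturbation built from the pull-back of forms to make a difference of two signature operators invertible. Localization by a large parameter goes back to Witten \cite{Witten}. A different mapping cone is used in \cite{Lott} to correct the minimal complex by finite-dimensional spaces. Lemma \ref{swindle} is an Eilenberg swindle familiar from localization algebras \cite{QR,DWW}. Prop. \ref{exact} is a form of (iv), see also \cite[Lemma 3.2]{Bei}, and its proof follows the strategy of \cite{PS,Rup}. Prop. \ref{module} is (v), see also \cite[Prop. 3.1]{Bei}, and we prove it with bounded weights of large Hessian, as in Catlin's work \cite{Catlin}. What we have not found in the literature is the deduction of \eqref{main} from the rescaled cone through the estimate of Prop. \ref{key}.

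The first section fixes the setting and collects the tools. The second shows that the cone is exact and estimates $D_t^{-1}$. The third shows that the class on $X$ is well defined and proves \eqref{main}.

\section{Background material}

\subsection{Hermitian complex spaces and $L^2$-forms}
\label{setting}

Throughout, $X$ is a compact irreducible complex space of dimension $m$ such that $\Sigma:=\sing(X)$ is finite, and $\gamma$ is a Hermitian metric on $X$. This means that $\gamma$ is a Hermitian metric on $\reg(X)$ which, near each point of $X$, is induced by a proper holomorphic embedding into a polydisc carrying a Hermitian metric. We fix a holomorphic vector bundle $F\to X$ and a Hermitian metric $\tau$ on $F|_{\reg(X)}$. As in \cite{Bei}, we only ask that near each point of $X$ there be a holomorphic trivialization of $F$ and a constant $c>0$ with
\begin{equation}
\label{tau}
c^{-1}\tau_{\mathrm{std}}\leq\tau\leq c\,\tau_{\mathrm{std}},
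\end{equation}
where $\tau_{\mathrm{std}}$ is the standard metric of the trivial bundle.

Let $\pi:M\to X$ be any resolution. Thus $M$ is a compact complex manifold, $\pi$ is holomorphic, the analytic set $\pi^{-1}(\Sigma)$ is nowhere dense, and $\pi$ maps its complement biholomorphically onto $\reg(X)$. We identify this complement with $\reg(X)$. Let $g$ be a Hermitian metric on $M$. Let $\rho$ be either $\pi^*\tau$ or a smooth Hermitian metric on $E:=\pi^*F$; by \eqref{tau} all these choices give equivalent $L^2$-norms. We put
$$H_X^q:=L^2\Omega^{m,q}(\reg(X),F,\gamma,\tau),\qquad H_M^q:=L^2\Omega^{m,q}(M,E,g,\rho),$$
and write $H_X$ and $H_M$ for the sums over $q$. Let $\db_X$ and $\db_M$ be the maximal extensions of $\db$ on these spaces, with $\db$ taken in the sense of distributions on $\reg(X)$ and on $M$, respectively. The operators in \eqref{main} are
$$\Dir_X:=\Dir_{F,m,\mathrm{abs}}=\db_X+\db_X^*,\qquad \Dir_M:=\Dir_{E,m}=\db_M+\db_M^*.$$

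\begin{prop}
\label{inclusion}
Pull-back by $\pi$ is a bounded inclusion $\iota:H_X\to H_M$, and $\db_M$ extends $\db_X$. The same holds over every open subset of $X$. Moreover $H_X^0=H_M^0$, with equivalent norms.
\end{prop}

\begin{proof}
We may take $\rho=\pi^*\tau$. The form $\pi^*\gamma$ extends smoothly to $M$, so its eigenvalues $\mu_1,\dots,\mu_m$ with respect to $g$ are bounded. At a point of $\reg(X)$ choose a $g$-orthonormal coframe $\xi_1,\dots,\xi_m$ that diagonalizes $\gamma$. For $u=\sum_Ju_J\,\xi_1\wedge\dots\wedge\xi_m\wedge\overline{\xi}_J$ we have
$$|u|^2_{\gamma,\tau}\dvol_\gamma=\sum_J|u_J|_\tau^2\prod_{j\in J}\mu_j^{-1}\,\dvol_g.$$
This gives the claims about norms. Finally, an equation $\db u=v$ between $L^2_{\mathrm{loc}}$ forms on a complex manifold holds everywhere once it holds outside a nowhere dense analytic set \cite[Ch. VIII, Lemma 7.3]{DemBook}.
\end{proof}

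The norms of $H_X$ and $H_M$ are also equivalent, in all degrees, on forms supported in a fixed compact subset of $\reg(X)$.

A function $f\in C(X)$ acts on $H_X$ by multiplication, and on $H_M$ by multiplication by $f\circ\pi$. Following \cite{BP}, let $S_c(X)\subset C(X)$ be the dense $*$-subalgebra of functions that are smooth on $\reg(X)$ and locally constant near $\Sigma$. By the Leibniz rule and its adjoint, each $f\in S_c(X)$ preserves the domains of $\Dir_X$ and $\Dir_M$, and for both operators
\begin{equation}
\label{leibniz}
[\Dir,f]=(\db f\wedge)-(\db\,\overline{f}\wedge)^*.
\end{equation}
This is a bounded bundle endomorphism, supported in the compact set $\supp(df)\subset\reg(X)$.

We now state the two classical theorems on which the proof rests.

\begin{teo}[H\"ormander--Demailly; {\cite[Th. 4.1]{Dem}, \cite[Ch. VIII, Th. 6.1]{DemBook}}]
\label{HD}
Let $Y$ be a complex manifold of dimension $m$ that admits a complete K\"ahler metric, and let $\omega$ be any K\"ahler form on $Y$. Let $\varphi$ be a smooth real function with $i\partial\db\varphi\geq\kappa\omega$ for a constant $\kappa>0$. Then every $\db$-closed $(m,q)$-form $v$ with $q\geq1$ can be written as $v=\db w$ with
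$$\int_Y|w|_\omega^2e^{-\varphi}\dvol_\omega\leq\kappa^{-1}\int_Y|v|_\omega^2e^{-\varphi}\dvol_\omega,$$
provided that the right-hand side is finite.
\end{teo}

\begin{teo}[Grauert--Riemenschneider \cite{GR}, Takegoshi \cite{Tak}]
\label{GRT}
The canonical sheaf of $M$ satisfies $R^q\pi_*\mathcal{K}_M=0$ for $q\geq1$.
\end{teo}

Dolbeault cohomology on $M$ can be computed with $L^2_{\mathrm{loc}}$ forms, see e.g. \cite[\S 2.2]{Rup}. So Th. \ref{GRT} says that, for $q\geq1$, a $\db$-closed $L^2_{\mathrm{loc}}$ $(m,q)$-form defined near a fibre of $\pi$ has an $L^2_{\mathrm{loc}}$ primitive on a smaller neighbourhood of that fibre.

\subsection{Hilbert complexes}
\label{hilbert}

A Hilbert complex is a finite orthogonal sum $H=\bigoplus_qH^q$ of Hilbert spaces, with closed densely defined operators $d:H^q\to H^{q+1}$ such that $\im(d)\subset\ker(d)$. Its rolled-up operator $D:=d+d^*$ is self-adjoint on $\dom(d)\cap\dom(d^*)$, and $\|Du\|^2=\|du\|^2+\|d^*u\|^2$. In particular, different degrees are orthogonal for the graph norm of $D$. Whether $D$ has compact resolvent does not change if the inner products of the $H^q$ are replaced by equivalent ones. For these facts see \cite[\S 2]{BL}.

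\begin{lemma}
\label{apriori}
Suppose that every $v\in\ker(d)$ of degree $q$ or $q+1$ can be written as $v=dw$ with $\|w\|\leq c\|v\|$. Then $\|u\|\leq c\|Du\|$ for every $u\in\dom(D)$ of degree $q$.
\end{lemma}

\begin{proof}
Write $u=u'+u''$ with $u'\in\ker(d)$ and $u''\perp\ker(d)$. Since $u''$ is the primitive of $du$ of least norm, $\|u''\|\leq c\|du\|$. Next write $u'=dw$ with $\|w\|\leq c\|u'\|$. Then $\|u'\|^2=\langle dw,u\rangle=\langle w,d^*u\rangle$, so $\|u'\|\leq c\|d^*u\|$. Now add the squares.
\end{proof}

\subsection{Analytic $K$-homology}
\label{khom}

We use the definition of $KK_0(C(X),\mathbb{C})$ in \cite[Ch. 8]{HR}. The generators are the even Fredholm modules over $C(X)$, up to unitary equivalence. Addition is given by direct sum, and operator homotopic modules have the same class.

An even unbounded Fredholm module $(H,D)$ consists of a $\mathbb{Z}_2$-graded separable Hilbert space, with a unital representation of $C(X)$ by even operators, and an odd self-adjoint operator $D$ with compact resolvent. The elements of some dense $*$-subalgebra, for us $S_c(X)$, must preserve $\dom(D)$ and have bounded commutators with $D$. Then $D(1+D^2)^{-1/2}$ defines a class $[D]$, see \cite{BJ}. Reversing the grading and the sign of $D$ gives the class $-[D]$.

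Compact perturbations do not change the class of a Fredholm module. Hence $[D]$ is also represented by $\frac{2}{\pi}\arctan(D)$, and by $\sgn(D)$ when $D$ is invertible. Moreover $[D+B]=[D]$ for every bounded odd self-adjoint $B$, because
$$2\arctan(D)-2\arctan(D+B)=\int_{|\lambda|\geq1}(D+B+i\lambda)^{-1}B(D+i\lambda)^{-1}\,d\lambda$$
is compact.

\begin{lemma}
\label{swindle}
Let $(H,S_t)$, $t\geq1$, be even Fredholm modules over $C(X)$ with the same grading and representation. Suppose that $S_t$ is a self-adjoint unitary, that $t\mapsto S_t$ is norm continuous, and that $\|[S_t,f]\|\to0$ as $t\to\infty$ for all $f$ in a dense subset of $C(X)$. Then $[S_1]=0$.
\end{lemma}

\begin{proof}
By density, $\|[S_t,f]\|\to0$ for all $f\in C(X)$. Choose $1=t_0<t_1<\dots$ tending to infinity so that the oscillation of $S_t$ on $[t_n,t_{n+1}]$ tends to zero. Then
$$T_s:=\bigoplus_{n\geq0}S_{(1-s)t_n+st_{n+1}},\qquad s\in[0,1],$$
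is a norm continuous path of odd self-adjoint unitaries. Each $[T_s,f]$ is compact, being a direct sum of compact operators whose norms tend to zero. So $T_s$ is an operator homotopy. Since $T_0\cong S_1\oplus T_1$, we get $[T_1]=[T_0]=[S_1]+[T_1]$.
\end{proof}

\section{Deformation of the mapping cone}

For $t\geq0$ we consider the mapping cone of $t\iota$, that is, the Hilbert complex
$$H^q:=H_X^{q+1}\oplus H_M^q,\qquad d_t(a,b):=(-\db a,\ ta+\db b),\qquad\dom(d_t):=\dom(\db_X)\oplus\dom(\db_M),$$
where $-1\leq q\leq m$. Prop. \ref{inclusion} shows that $d_t$ is closed and that $\im(d_t)\subset\ker(d_t)$. The rolled-up operator is
\begin{equation}
\label{Dt}
D_t=D_0+tB,\qquad D_0=(-\Dir_X)\oplus\Dir_M,\qquad B(a,b):=(\iota^*b,\iota a).
\end{equation}
The operator $B$ is bounded, odd and self-adjoint, and it commutes with $C(X)$. Hence $\dom(D_t)=\dom(D_0)$, and $[D_t,f]=[D_0,f]$ for all $f\in S_c(X)$.

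\subsection{Exactness of the cone}

Near each $p\in\Sigma$ fix an embedding $z$ into a polydisc as in \S\ref{setting}, translated so that $z(p)=0$. Choose $\epsilon_0>0$ so small that the sets $\{|z|\leq\epsilon_0\}$ are compact, pairwise disjoint and contained in neighbourhoods where \eqref{tau} holds. For $0<\epsilon\leq\epsilon_0$, let $U_\epsilon\subset X$ be the union of the sets $\{|z|<\epsilon\}$.

\begin{lemma}
\label{local}
There is a constant $C$, independent of $\epsilon$, with the following property. Every $\db$-closed $v\in L^2\Omega^{m,q}(\reg(U_\epsilon),F,\gamma,\tau)$ with $q\geq1$ can be written on $\reg(U_\epsilon)$ as $v=\db w$ with $\|w\|\leq C\epsilon\|v\|$.
\end{lemma}

\begin{proof}
Up to constants independent of $\epsilon$, we may replace $\tau$ by $\tau_{\mathrm{std}}$ and $\gamma$ by the K\"ahler metric $\omega:=i\partial\db|z|^2$. So it suffices to treat scalar forms. The function
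$$\theta:=-\log\log(\epsilon^2/|z|^2):\reg(U_\epsilon)\to\mathbb{R}$$
is proper. Since $-e^{-\theta}=\log(|z|^2/\epsilon^2)$ is plurisubharmonic, we have $i\partial\db\theta\geq i\partial\theta\wedge\db\theta$. Thus $d\theta$ is bounded for the K\"ahler metric $\omega+i\partial\db\theta$, which is therefore complete. Now apply Th. \ref{HD} to $\omega$, with $\varphi=|z|^2/\epsilon^2$ and $\kappa=\epsilon^{-2}$, and note that $0\leq\varphi\leq1$.
\end{proof}

\begin{prop}
\label{exact}
We have $\ker(d_1)=\im(d_1)$.
\end{prop}

\begin{proof}
Let $(a,b)\in\ker(d_1)$ have degree $q$, so that $\db a=0$ and $\db b=-a$. It suffices to find $e\in\dom(\db_M)$ such that $b':=b-\db e$ lies in $H_X$. Indeed, then $\db b'=-a\in H_X$, so $b'\in\dom(\db_X)$ and $d_1(b',e)=(a,b)$.

If $q\leq0$ we take $e=0$, since $H_M^0=H_X^0$. Let $q\geq1$. Lemma \ref{local} gives a form $w$ on $\reg(U_{\epsilon_0})$, square integrable for $\gamma$ and $\tau$, with $\db w=a$. By Prop. \ref{inclusion}, $b+w$ is a $\db$-closed $L^2$ form on $\pi^{-1}(U_{\epsilon_0})$, where $E$ is trivial. By Th. \ref{GRT} we have $b+w=\db e'$ on some neighbourhood $V$ of $\pi^{-1}(\Sigma)$, with $e'\in L^2_{\mathrm{loc}}$. Put $e:=\chi e'$, where $\chi\in C_c^\infty(V)$ equals $1$ near $\pi^{-1}(\Sigma)$. Then $b'$ lies in $H_M$ and equals $-w$ near $\Sigma$. Hence $b'\in H_X$.
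\end{proof}

\subsection{From exactness to a norm estimate}

The next proposition is the main step. Rescaling the cone costs at most one factor $t$, while each cut-off away from $\Sigma$ gains one.

\begin{prop}
\label{key}
Let $\chi\in C_c^\infty(\reg(X))$. For $t\geq1$ the operator $D_t$ is invertible, and there is a constant $C$ independent of $t$ such that
$$\|D_t^{-1}\|\leq Ct,\qquad\|\chi^2D_t^{-1}\|\leq C/t.$$
\end{prop}

\begin{proof}
The constants $C_j$ below do not depend on $t$. By Prop. \ref{exact} and the open mapping theorem, each $v\in\ker(d_1)$ has a primitive of norm at most $C_1\|v\|$. We have $d_t=\sigma_td_1\sigma_t^{-1}$, where $\sigma_t(a,b):=(a,tb)$ satisfies $\|\sigma_t\|\leq t$ and $\|\sigma_t^{-1}\|\leq1$. So each $v\in\ker(d_t)$ has a $d_t$-primitive of norm at most $C_1t\|v\|$, and Lemma \ref{apriori} gives
\begin{equation}
\label{global}
\|u\|\leq C_1t\|D_tu\|\qquad\text{for all }u\in\dom(D_0).
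\end{equation}
As $D_t$ is self-adjoint, it is invertible and the first estimate holds.

On pairs supported in $\supp(\chi)$, where the norms of $H_X$ and $H_M$ are equivalent, define the bounded operator $k(a,b):=(b,0)$. If $v=(a,b)\in\dom(D_0)$ is supported in $\supp(\chi)$, then $kv\in\dom(d_t)$ and
$$d_tkv+kd_tv=(-\db b,\ tb)+(ta+\db b,\ 0)=tv.$$
Pairing with $v$ gives $t\|v\|^2=\langle kv,d_t^*v\rangle+\langle kd_tv,v\rangle$, and hence
\begin{equation}
\label{interior}
t\|v\|\leq C_2\|D_tv\|.
\end{equation}
Now let $u\in\dom(D_0)$ be arbitrary. By \eqref{leibniz}, the commutator $[D_t,\chi]=[D_0,\chi]$ is bounded and $[D_t,\chi^2]=2[D_0,\chi]\chi$. We apply \eqref{interior} first to $\chi u$ and then to $\chi^2u$:
\begin{align*}
t\|\chi u\|&\leq C_3\big(\|D_tu\|+\|u\|\big)\leq C_4\,t\,\|D_tu\|,\\
t\|\chi^2u\|&\leq C_5\big(\|D_tu\|+\|\chi u\|\big)\leq C_6\|D_tu\|.
\end{align*}
The first line uses \eqref{global}, and the second line uses the first. This proves the second estimate.
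\end{proof}

\section{Canonical $K$-homology classes and the resolution formula}

When $\rho$ is smooth, $\Dir_M$ is an elliptic operator on a closed manifold and so has compact resolvent. By \S\ref{hilbert} the same is true for $\rho=\pi^*\tau$. By definition, $\pi_*[\Dir_{E,m}]$ is the class of $(H_M,\Dir_M)$ with $C(X)$ acting as in \S\ref{setting}. We first check that the other side of \eqref{main} is defined.

\begin{prop}
\label{module}
The pair $(H_X,\Dir_X)$, graded by the parity of $q$, is an even unbounded Fredholm module over $C(X)$.
\end{prop}

\begin{proof}
In view of \eqref{leibniz}, only the compactness of the resolvent remains. Let $u_j\in\dom(\Dir_X)$ have a fixed degree $q$ and graph norm at most $1$, and let $u_j\to0$ weakly in $\dom(\Dir_X)$. We must show that $\|u_j\|\to0$.

If $q=0$, then $u_j\to0$ weakly in $\dom(\Dir_M)$ by Prop. \ref{inclusion}. Hence $u_j\to0$ in $H_M^0=H_X^0$.

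Let $q\geq1$, and let $\chi\in S_c(X)$ be supported in $U_\epsilon$, with $0\leq\chi\leq1$ and $\chi=1$ near $\Sigma$. The form $\chi u_j$ lies in the domain of the rolled-up operator of the maximal $L^2$-$\db$-complex of $\reg(U_\epsilon)$, and this operator maps it to $\Dir_X(\chi u_j)$. Indeed, after a cut-off, any form in the maximal domain of $\db$ on $\reg(U_\epsilon)$ agrees near $\supp(\chi)$ with an element of $\dom(\db_X)$. Lemmas \ref{local} and \ref{apriori} therefore give $\|\chi u_j\|\leq C\epsilon\|\Dir_X(\chi u_j)\|$, so that
$$\|u_j\|\leq\|(1-\chi)u_j\|+C\epsilon\|[\Dir_X,\chi]u_j\|+C\epsilon.$$
By interior elliptic estimates and Rellich's lemma, $u_j\to0$ in $L^2$ on each compact subset of $\reg(X)$. Hence the first two terms on the right tend to zero, and $\limsup_j\|u_j\|\leq C\epsilon$. Since $C$ is independent of $\epsilon$, the claim follows.
\end{proof}

We can now prove Bei's theorem.

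\begin{teo}
\label{mainth}
Suppose that $(X,\gamma)$ is a compact irreducible Hermitian complex space of dimension $m$ with finite singular set, and that $(F,\tau)\to X$ is a Hermitian holomorphic vector bundle satisfying \eqref{tau}. Then for every resolution $\pi:M\to X$, with $E:=\pi^*F$,
$$\pi_*[\Dir_{E,m}]=[\Dir_{F,m,\mathrm{abs}}]\quad\text{in } KK_0(C(X),\mathbb{C}).$$
\end{teo}

\begin{proof}
By Prop. \ref{key}, $S_t:=\sgn(D_t)$ is a self-adjoint unitary for $t\geq1$. The cone reverses the grading of $H_X$. So by \eqref{Dt}, Prop. \ref{module} and \S\ref{khom}, each $(H,S_t)$ is an even Fredholm module, with class
$$[S_t]=[D_t]=[D_0]=\pi_*[\Dir_{E,m}]-[\Dir_{F,m,\mathrm{abs}}].$$
It remains to check the last two hypotheses of Lemma \ref{swindle}. Put $R_t(\lambda):=(D_t+i\lambda)^{-1}$. We use the identities
\begin{equation}
\label{integrals}
S_t=\frac{1}{\pi}\lim_{L\to\infty}\int_{-L}^LR_t(\lambda)\,d\lambda,\qquad\int_{\mathbb{R}}\min(\delta,|\lambda|^{-1})^2\,d\lambda=4\delta\quad(\delta>0).
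\end{equation}
The first holds in the strong topology, by the spectral theorem.

We have $R_s(\lambda)-R_t(\lambda)=(t-s)R_t(\lambda)BR_s(\lambda)$, and $\|R_t(\lambda)\|\leq\min(Ct,|\lambda|^{-1})$ by Prop. \ref{key}. So \eqref{integrals} gives $\|S_t-S_s\|\leq\frac{4}{\pi}Ct\|B\|(t-s)$ for $1\leq s\leq t$. Thus $t\mapsto S_t$ is norm continuous.

Finally let $f\in S_c(X)$, and choose $\chi\in C_c^\infty(\reg(X))$ with $0\leq\chi\leq1$ and $\chi=1$ on $\supp(df)$. By \eqref{leibniz} we have $[D_t,f]=\chi^2[D_0,f]\chi^2$, and therefore
$$[R_t(\lambda),f]=-R_t(\lambda)\chi^2\,[D_0,f]\,\chi^2R_t(\lambda).$$
Since $\|D_tR_t(\lambda)\|\leq1$, Prop. \ref{key} gives $\|\chi^2R_t(\lambda)\|\leq\min(C/t,|\lambda|^{-1})$. The same bound holds for $R_t(\lambda)\chi^2=(\chi^2R_t(-\lambda))^*$. Hence, by \eqref{integrals},
$$\|[S_t,f]\|\leq\frac{4C}{\pi t}\,\|[D_0,f]\|\longrightarrow0\qquad\text{as }t\to\infty.$$
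Lemma \ref{swindle} now gives $[S_1]=0$, which is the required equality.
\end{proof}

\begin{rem}
The proof does not require $\pi^{-1}(\Sigma)$ to be a divisor with normal crossings, and it uses irreducibility only to know that $X$ is reduced and of pure dimension. The finiteness of $\Sigma$ is essential to the argument. It provides the neighbourhoods $U_\epsilon$, and a dense algebra of functions whose differentials are supported in the region where $\iota$ is invertible.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BJ} S. Baaj, P. Julg, Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 296 (1983), 875--878.

\bibitem{Bei} F. Bei, Compact convergence, deformation of the $L^2$-$\db$-complex and canonical $K$-homology classes, arXiv:2308.12667.

\bibitem{BP} F. Bei, P. Piazza, On analytic Todd classes of singular varieties, arXiv:1904.06917.

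\bibitem{BL} J. Br\"uning, M. Lesch, Hilbert complexes, \emph{J. Funct. Anal.} 108 (1992), 88--132.

\bibitem{Catlin} D. Catlin, Global regularity of the $\db$-Neumann problem, \emph{Proc. Sympos. Pure Math.} 41 (1984), 39--49.

\bibitem{DWW} M. Dadarlat, R. Willett, J. Wu, Localization $C^*$-algebras and $K$-theoretic duality, arXiv:1609.06690.

\bibitem{Dem} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 15 (1982), 457--511.

\bibitem{DemBook} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, Institut Fourier, Grenoble, 2012.

\bibitem{GR} H. Grauert, O. Riemenschneider, Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen, \emph{Invent. Math.} 11 (1970), 263--292.

\bibitem{Haskell} P. Haskell, Index theory of geometric Fredholm operators on varieties with isolated singularities, \emph{$K$-Theory} 1 (1987), 457--466.

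\bibitem{HR} N. Higson, J. Roe, \emph{Analytic $K$-Homology}, Oxford University Press, 2000.

\bibitem{HS} M. Hilsum, G. Skandalis, Invariance par homotopie de la signature \`a coefficients dans un fibr\'e presque plat, \emph{J. Reine Angew. Math.} 423 (1992), 73--99.

\bibitem{Lott} J. Lott, A Dolbeault--Hilbert complex for a variety with isolated singular points, arXiv:1904.07744.

\bibitem{OR} N. {\O}vrelid, J. Ruppenthal, $L^2$-properties of the $\db$ and the $\db$-Neumann operator on spaces with isolated singularities, \emph{Math. Ann.} 359 (2014), 803--838.

\bibitem{PS} W. Pardon, M. Stern, $L^2$-$\db$-cohomology of complex projective varieties, \emph{J. Amer. Math. Soc.} 4 (1991), 603--621.

\bibitem{QR} Y. Qiao, J. Roe, On the localization algebra of Guoliang Yu, \emph{Forum Math.} 22 (2010), 657--665.

\bibitem{Rup} J. Ruppenthal, $L^2$-theory for the $\db$-operator on compact complex spaces, \emph{Duke Math. J.} 163 (2014), 2887--2934.

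\bibitem{Tak} K. Takegoshi, Relative vanishing theorems in analytic spaces, \emph{Duke Math. J.} 52 (1985), 273--279.

\bibitem{Witten} E. Witten, Supersymmetry and Morse theory, \emph{J. Differential Geom.} 17 (1982), 661--692.

\end{thebibliography}

\end{document}
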